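# Femtoscopy of a Small Exploding Fireball: HBT Radii in Closed Form for a General Equation of State

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the pion HBT source of a boost-invariant ideal fluid analytically, as an expansion in its initial size. The equation of state (EOS) is arbitrary below the conformal plasma phase, and freezeout is isothermal. At leading order, for any regular initial profile, $R_o$ is independent of the EOS, while $R_s=R_\ell$ scale as $\sqrt\gamma$. Here $\gamma$ is the factor by which $s/T^3$ drops between the plasma and freezeout. For the Gubser profile we obtain the source in closed form, a bound on the initial size in terms of $R_o$ and the multiplicity, and the limit $R_o^2/R_s^2\to6/(5\gamma)$ at large pair momentum. The first correction is also derived for any EOS. Thus, for strong flow, $R_o<R_s$ signals the loss of degrees of freedom in the QCD crossover and is not produced by the flow alone.

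## I. INTRODUCTION

Correlations of identical pions measure the region that emits particles of a given momentum [1]. Collective flow makes this region shrink as the pair momentum $k_T$ grows [2]. ALICE found this behavior in high-multiplicity $pp$ collisions, together with a ratio $R_o/R_s$ well below one [3].

Hirono and Shuryak [4] used these data to infer the initial size. They started from Gubser flow [5] of size $1/q$, continued it numerically with the lattice EOS, and scanned over $q$. The HBT volume favored $q=1.5$–$1.7\ {\rm fm}^{-1}$. They proposed $R_o/R_s$ as an indicator of flow strength and traced its suppression to the correlation between emission time and position, a mechanism discussed in Refs. [6].

Other work supports this geometry. Blast-wave fits favor emission from a shell [7]. Viscous simulations show a ring of hot matter whose center freezes out first [8,9]. Saddle-point radii in closed form were recently obtained for a "dressed" Gubser flow frozen out at constant proper time [10]. In these studies the source is either parametrized, computed numerically, or tied to a constant speed of sound. We know of no analytic calculation that follows the explosion through the QCD crossover.

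We give such a calculation here, using the initial size as the small parameter. The starting idea is the frozen-pulse approximation of Piran, Shemi and Narayan for astrophysical fireballs [11]. We turn it into a controlled expansion for a general EOS and combine it with Cooper-Frye emission. For a small Gubser fireball at large $k_T$ the result is

$$
k_TR_o^2=\frac{6\hat T}{5q},\qquad k_TR_s^2=k_TR_\ell^2=\frac{\gamma\hat T}{q},
\tag{1}
$$

where the number $\hat T$ is fixed by the multiplicity. The initial size and the EOS can therefore be read off separately, from $R_o$ and from $R_o/R_s$. We also derive the radii at finite $k_T$, their dependence on the EOS for other profiles, and the first correction to Eq. (1).

As in Ref. [4], viscosity and resonance decays are omitted. At the parameters fitted there the correction to Eq. (1) is large, so we do not quote a new fitted value of $q$.

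## II. METHOD OF ANALYSIS

### A. Hydrodynamic evolution

We consider smooth, boost-invariant, azimuthally symmetric flow at zero net charge. The EOS is smooth, with sound speed $0<c<1$. It is conformal, $s=g_0T^3$, above a temperature $T_c$ that lies above the crossover. This replaces the switch of EOS at a fixed time used in Ref. [4]. Define

$$
\gamma(T)=\frac{g_0T^3}{s(T)},\qquad
\hat T=\left(\frac{dS/d\eta}{4\pi g_0}\right)^{1/3},\qquad
\Theta_0=2q\hat T,\qquad \delta=\frac{T_c}{\Theta_0}.
\tag{2}
$$

The initial state has a fixed shape, a fixed entropy $dS/d\eta$, and size $1/q$. The small-size limit is $\delta\to0$.

With $\kappa$ the transverse flow rapidity, the Euler and entropy equations are

$$
\partial_\tau(T\sinh\kappa)+\partial_r(T\cosh\kappa)=0,\qquad
\partial_\tau(\tau rs\cosh\kappa)+\partial_r(\tau rs\sinh\kappa)=0 .
$$

We use light-cone coordinates $a=q(r+\tau)$ and $b=q(r-\tau)$, and the variables

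$$
t=\frac{T}{\Theta_0},\qquad \theta=te^{\kappa},\qquad
\sigma=\frac{(a^2-b^2)\,t^2\theta}{\gamma(T)} .
\tag{3}
$$

Here $\theta$ is the blue-shifted temperature and $\sigma$ is the outgoing entropy flux. The equations become

$$
\partial_a\theta=-\partial_b\!\left(t^2/\theta\right),\qquad
\partial_a\sigma=\partial_b\!\left(\sigma t^2/\theta^2\right).
\tag{4}
$$

The *reference flow* is the one obtained from the same initial state with $\gamma\equiv1$. By scale invariance, its $\theta$ and $\sigma$ depend only on $(a,b)$. For the Gubser profile, with $H=1+b^2$, one has $t^{-3}=(a-b)(1+a^2)H$ and $e^{2\kappa}=(1+a^2)/H$ [5]. Equivalently,

$$
\theta=\frac{(1+a^{-2})^{1/6}}{(1-b/a)^{1/3}}\,H^{-5/6},\qquad
\sigma=\frac{1+b/a}{(1+a^{-2})^{1/2}}\,H^{-3/2}.
\tag{5}
$$

Fix a window $|b|\le L$, with $L$ arbitrarily large. We call a profile *regular* if its reference flow has two properties.

1. For $|b|\le L+1$, the functions $\theta$ and $\sigma$ are smooth and positive in $(1/a,b)$ up to $1/a=0$. Their limits are denoted $\theta_0(b)$ and $\sigma_0(b)$.
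2. For large $a_0$, the flow is smooth and $t\ge{\rm const}/a_0$ in the past sound cone of the segment $a=a_0$, $|b|\le L+1$.

The Gubser profile is regular. Property 1 follows from Eq. (5), with $\theta_0=H^{-5/6}$ and $\sigma_0=H^{-3/2}$.

For property 2, put $\psi_a=\arctan a$, $\psi_b=\arctan b$ and $\chi=\psi_a-\psi_b$. The fluid is at rest at fixed $\psi_a+\psi_b$, with $\chi$ as conformal time, and $t=\cos\psi_a\cos\psi_b/\sin^{1/3}\chi$. Follow a sound ray backward from a point of the segment, where $\chi=\chi_0$. Then $\psi_a$ decreases, while $\psi_b$ increases by at most $(1+1/\sqrt3)\chi_0/2<0.8\chi_0$. Hence $\psi_b<\pi/2-0.2\chi_0$. Since $\chi_0$ is bounded below on the segment, so is $\cos\psi_b$ in the cone, and $t\ge{\rm const}\times\cos\psi_a\ge{\rm const}/a_0$.

### B. Freezeout

Pions of mass $m$ are emitted from the isotherm $T=T_f\le T_c$ according to the Cooper-Frye formula [12]. Write this surface as $a=a_f(b)$. For a pion at midrapidity with transverse momentum $k\equiv k_T$, let $p_\pm=m_T\cosh\eta\pm k\cos\phi$, where $\phi$ is the azimuth of the emission point relative to the momentum. Then

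$$
E\frac{dN}{d^3p}=\frac1{(2\pi)^3}\int\frac{\tau r}{2q}\,
\frac{(p_++a_f'\,p_-)\,db\,d\phi\,d\eta}{e^{\mathcal E}-1},\qquad
\mathcal E=\frac{e^{-\kappa}p_++e^{\kappa}p_-}{2T_f}.
\tag{6}
$$

All results refer to emission from the window $|b|\le L$. We take $L\to\infty$ after $\delta\to0$. Section III A shows that, for the Gubser profile, the fraction of pions left out then vanishes.

### C. Correlation function

We use the standard smoothness approximation in the longitudinally comoving frame. For relative momentum $\mathbf Q$,

$$
C(k,\mathbf Q)=1+\left|\left\langle e^{i\mathbf Q\cdot\mathbf x}\right\rangle\right|^2,\qquad
R_i^2=\langle x_i^2\rangle-\langle x_i\rangle^2 .
\tag{7}
$$

The average is taken with the weight (6), and

$$
x_o=r\cos\phi-\frac{k}{m_T}\tau\cosh\eta,\qquad x_s=r\sin\phi,\qquad x_\ell=\tau\sinh\eta .
$$

The source becomes Gaussian at large $k$, where these radii agree with those of a Gaussian fit.

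## III. RESULTS

### A. Time evolution of a small fireball

The temperature in the window reaches $T_c$ only at $a\sim1/\delta$. We therefore set $\alpha=\delta a$ and $K=\kappa+\ln\delta$. Choose $\alpha_0$ small and independent of $\delta$. By property 2, $T>T_c$ throughout the past sound cone of the segment $\alpha=\alpha_0$. The true flow equals the reference flow there, so by property 1 its data on this segment are smooth in $b$ and $\delta$.

In terms of the Riemann invariants $J_\pm=\int_{T_c}^T d\ln T/c\pm K$, Eqs. (4) read

$$
\partial_\alpha J_\pm-\delta\,e^{-2K}\frac{1\mp c}{1\pm c}\,\partial_bJ_\pm
=-\frac{2c}{1\pm c}\,\frac{\alpha+\delta^3b\,e^{-2K}}{\alpha^2-\delta^2b^2}.
\tag{8}
$$

At $\delta=0$ these are ordinary differential equations. Their solution $J^0$ has $\theta=\theta_0(b)$ and $\sigma=\sigma_0(b)$, with the temperature given by

$$
\frac{T^2}{\gamma(T)}=\frac{T_c^2\,\sigma_0}{\alpha^2\,\theta_0}.
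$$

The left side has logarithmic derivative $c^{-2}-1>0$. Thus $T$ decreases strictly with $\alpha$ and reaches $T_f$ at a finite value of $\alpha$.

The limit $\delta\to0$ is a regular perturbation. While $|J-J^0|\le1$, differentiating Eq. (8) in $b$ shows that $y=\max|\partial_bJ_\pm|$ obeys

$$
dy/d\alpha\le C_1(1+y)+C_1\delta y^2,
$$

with $C_1$ independent of $\delta$. For small $\delta$, $y$ is therefore bounded on any fixed interval of $\alpha$. Gronwall's inequality then gives $|J-J^0|=O(\delta)$, which justifies the assumed bound.

Higher derivatives in $b$ and $\delta$ obey linear transport equations whose coefficients involve lower derivatives, so they are bounded too. The characteristics move by only $O(\delta)$ in $b$, so data on $|b|\le L+1$ suffice. The local smooth solution [13] thus continues through freezeout and is smooth in $\delta$ at $\delta=0$.

On the freezeout surface we conclude that

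$$
\theta=\theta_0+O(\delta),\qquad \sigma=\sigma_0+O(\delta),\qquad
r^2,\ \tau^2=\frac{\gamma\hat T^2}{T_f^2}\frac{\sigma_0}{\theta_0}\,[1+O(\delta)] .
\tag{9}
$$

From here on, $\gamma$ without an argument means $\gamma(T_f)$. The EOS does not affect the profile of the outgoing shell. It only multiplies the radius at which the shell freezes out by $\sqrt\gamma$.

The entropy per unit rapidity crossing the window tends to $2\pi g_0\hat T^3\int_{-L}^L\sigma_0\,db$. For the Gubser profile this is a fraction $L/\sqrt{1+L^2}$ of the total. On an isotherm the Cooper-Frye yield is proportional to the entropy flux, so the window emits the same fraction of the pions.

### B. Flow and the distribution of emission points

We now take $\delta\to0$ at fixed

$$
z=k/\Theta_0,\qquad \mu=m/T_f .
$$

Since $p_-\ge k(\cosh\eta-\cos\phi)$ and $ke^\kappa/T_f\sim\delta^{-2}$, emission is confined to $\phi,\eta=O(\delta)$. The integrand of Eq. (6) has Gaussian bounds in $\phi/\delta$ and $\eta/\delta$, so it can be expanded under the integral. Up to relative order $\delta^2$,

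$$
p_+=2k,\qquad p_-=\frac{m^2+k^2(\phi^2+\eta^2)}{2k},\qquad x_s=r\phi,\qquad x_\ell=\tau\eta .
$$

Moreover $qx_o=b+O(\delta)$ and $a_f'p_-/p_+=O(\delta)$. The measure in Eq. (6) therefore tends to $k\,d^3x$. Using Eq. (9), we obtain

$$
E\frac{dN}{d^3p\,d^3x}=\frac{k}{(2\pi)^3}\frac1{e^{\mathcal E}-1},\qquad
\mathcal E=\frac z{\theta_0}+\frac{\mu^2\theta_0}{4z}
+\frac{zq^2\theta_0^2}{\gamma\,\sigma_0}\,(x_s^2+x_\ell^2),
\tag{10}
$$

with $\theta_0$ and $\sigma_0$ evaluated at $b=qx_o$.

The EOS enters Eq. (10) in one place only. Let $C_{\rm ref}$ be the correlation function of the reference flow, frozen out at the same $T_f$. For every regular profile and every EOS,

$$
\boxed{\,C(k;Q_o,Q_s,Q_\ell)=C_{\rm ref}\big(k;Q_o,\sqrt\gamma\,Q_s,\sqrt\gamma\,Q_\ell\big)+O(\delta).}
\tag{11}
$$

In particular, $R_o=R_o^{\rm ref}$ and $R_s=R_\ell=\sqrt\gamma\,R_s^{\rm ref}$ in the limit.

For the Gubser profile the relative error is only $O(\delta^2)$. Equation (8) and the data (5) extend to negative $\delta$ and are invariant under $(b,\delta)\to(-b,-\delta)$. At fixed $\phi/\delta$ and $\eta/\delta$, this map preserves the normalized weight (6), $qx_s$ and $qx_\ell$, and it reverses $qx_o$. The source is also even in $x_s$ and $x_\ell$. Hence $C$ and the $q^2R_i^2$ are even functions of $\delta$.

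### C. HBT radii

We now specialize to the Gubser profile. Expand the Bose factor as $\sum_{n\ge1}e^{-n\mathcal E}$ and integrate over $x_s$ and $x_\ell$. With

$$
F(b)=zH^{5/6}+\frac{\mu^2}{4z}H^{-5/6},\qquad
\{D_n,I_n,M_n\}=\int_{-\infty}^\infty db\,\{H^{1/6},\,b^2H^{1/6},\,H^{1/3}\}\,e^{-nF},
$$

the leading-order radii at any $z$ are

$$
R_o^2=\frac1{q^2}\frac{\sum I_n/n}{\sum D_n/n},\qquad
R_s^2=R_\ell^2=\frac{\gamma}{2zq^2}\frac{\sum M_n/n^2}{\sum D_n/n}.
\tag{12}
$$

At large $z$ the $n=1$ term dominates and $F\simeq z+5zb^2/6$. This gives Eq. (1).

The radii also obey simple bounds at all $z$. Integrating the derivative of $bH^{1/3}e^{-nF}$ over $b$ gives

$$
\int db\,H^{1/3}\Big(1+\frac{2b^2}{3H}\Big)e^{-nF}
=\frac{5nz}{3}\int db\,b^2H^{1/6}\Big(1-\frac{\mu^2}{4z^2H^{5/3}}\Big)e^{-nF}.
$$

The left side lies between $M_n$ and $5M_n/3$. Therefore

$$
M_n<\tfrac53\,nzI_n,\qquad nzI_n\left(1-\mu^2/4z^2\right)<M_n .
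\tag{13}
$$

Dividing by $n^2$ and summing, we find

$$
\boxed{\ \frac{6}{5\gamma}<\frac{R_o^2}{R_s^2}<\frac{2}{\gamma\,(1-\mu^2/4z^2)}\ }
\tag{14}
$$

The lower bound holds for all $z$ and is reached as $z\to\infty$. The upper bound requires $z>\mu/2$.

Next, $M_n>D_n$ and Eq. (13) imply

$$
q^2R_o^2>\frac{3}{5z}\frac{\sum D_n/n^2}{\sum D_n/n}\ge\frac{3\nu}{5z},\qquad
\nu=\frac{{\rm Li}_2(e^{-\mu})}{{\rm Li}_1(e^{-\mu})} .
$$

The last step uses $F\ge\mu$ and the fact that ${\rm Li}_2(x)/{\rm Li}_1(x)$ decreases with $x$. Substituting $z=k/(2q\hat T)$ gives

$$
\boxed{\ \frac1q<\frac{5\,k\,R_o^2(k)}{6\,\nu\,\hat T}\ }
\tag{15}
$$

At leading order in $\delta$, a single value of $R_o$ thus bounds the initial size from above, whatever the EOS below $T_c$. At large $k$, Eq. (1) turns the bound into an equality with $\nu$ replaced by one.

### D. Corrections at finite size

To go beyond the frozen pulse, use $t$ and $b$ as independent variables, and let a dot denote $\partial_t$. Equations (4) become

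$$
\dot\theta=-\{a,\,t^2/\theta\},\qquad \dot\sigma=\{a,\,\sigma t^2/\theta^2\},\qquad
\{a,G\}\equiv\dot a\,\partial_bG-\dot G\,\partial_ba ,
\tag{16}
$$

with $a^2=b^2+\gamma(T)\sigma/(t^2\theta)$. Since $t=O(\delta)$ and $a=O(1/\delta)$, each order in $\delta$ follows from the previous ones by one integration over $t$.

Through second order, the EOS enters through $X=\sqrt{\gamma(T)}/t$ and

$$
Y=t\sqrt{\gamma(T)},\qquad
W=\delta-\int_t^\delta\!\sqrt{\gamma}\,dt',\qquad
Z=\frac{\delta^2}2-\int_t^\delta\!\gamma\,t'\,dt' ,
\tag{17}
$$

where $\gamma$ under the integrals is taken at $T=\Theta_0t'$. These functions satisfy $t^2X=Y$, $tX=\dot W$, $t^2\dot X=\dot Y-2\dot W$ and $\dot Z=Y\dot W$. Above $T_c$ they reduce to $Y=W=t$ and $Z=t^2/2$.

We insert

$$
\begin{aligned}
\theta&=H^{-5/6}\left[1+A_1bH^{1/3}+(A_2+A_3b^2)H^{2/3}+O(\delta^3)\right],\\
\sigma&=H^{-3/2}\left[1+B_1bH^{1/3}+(B_2+B_3b^2)H^{2/3}+O(\delta^3)\right],\\
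a&=XH^{-1/3}\left[1+w_1bH^{1/3}+O(\delta^2)\right]
\end{aligned}
\tag{18}
$$

into Eq. (16), with $w_1=(B_1-A_1)/2$ and $w_2=B_1-2A_1$. Matching orders in $\delta$ and powers of $b$ gives

$$
\begin{aligned}
\dot A_1&=-\tfrac53t^2\dot X-\tfrac43tX, &
\dot B_1&=\tfrac13t^2\dot X+\tfrac43tX,\\
\dot A_2&=t^2\dot XA_1+2tXw_1, &
\dot B_2&=t^2\dot Xw_2-2tXw_1,
\end{aligned}
$$

$$
\begin{aligned}
\dot A_3&=-\tfrac53t^2\partial_t(Xw_1)+\tfrac{10}3t^2\dot XA_1+2tXw_1+\tfrac23X\partial_t(t^2A_1),\\
\dot B_3&=\tfrac13t^2\partial_t(Xw_1)+2t^2\dot Xw_2-2tXw_1+\tfrac23X\partial_t(t^2w_2).
\end{aligned}
$$

The solution that matches Eq. (5) above $T_c$ is

$$
\begin{aligned}
A_1&=2W-\tfrac53Y,\qquad\qquad B_1=\tfrac13(Y+2W),\\
A_2&=-\tfrac56Y^2+2WY-\tfrac83W^2+\tfrac{10}3Z,\\
A_3&=-5Y^2+\tfrac{70}9WY-\tfrac{64}9W^2+\tfrac{80}9Z,\\
B_2&=\tfrac{11}6Y^2-\tfrac{10}3WY+4W^2-6Z,\\
B_3&=\tfrac{47}9Y^2-\tfrac{62}9WY+\tfrac{16}3W^2-8Z .
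\end{aligned}
\tag{19}
$$

Equations (18) and (19) continue Gubser flow through an arbitrary crossover. Evaluated at $T_f$, they give the freezeout surface and the flow on it to second order.

For $k\to\infty$ at fixed $\delta$, emission comes from the point $b_*$ of fastest flow on the isotherm. This is the fast-particle saddle point of Ref. [14]. Near it,

$$
\mathcal E\simeq\frac{z}{\theta(b)}+\frac{k}{2T_f}\left(\phi^2\sinh\kappa+\eta^2\cosh\kappa\right),\qquad qx_o\simeq b .
$$

The spectrum has inverse slope $\Theta_*=\Theta_0\theta(b_*)$. The Gaussian widths, rewritten with Eq. (3), are

$$
R_o^2=\frac{\Theta_*}{kq^2}\frac{\theta}{|\theta''|},\qquad
R_{s,\ell}^2=\frac{\Theta_*}{kq^2}\,\frac{\gamma\sigma}{2\theta^3}\,
\frac{a\pm b}{a\mp b}\,\frac1{1\mp t^2/\theta^2},
\tag{20}
$$

all evaluated at $b_*$. Expanding Eq. (18) about $b=0$, we find $b_*=3A_1/5$ and

$$
\begin{aligned}
\theta&=1+\tfrac3{10}A_1^2+A_2,\\
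|\theta''|&=\tfrac53\left(1-\tfrac9{10}A_1^2+\tfrac15A_2-\tfrac65A_3\right),\\
\sigma/\theta^3&=1-\tfrac{36}{25}A_1^2+\tfrac35A_1B_1+B_2-3A_2 .
\end{aligned}
$$

With $1/a\simeq Y/\gamma$ and $t^2=Y^2/\gamma$, the result is

$$
\begin{aligned}
\Theta_*&=\Theta_0\left(1-\tfrac{22}{15}W^2+\tfrac{10}3Z\right),\\
R_o^2&=\frac{3\Theta_*}{5kq^2}(1+\Delta_o), &
\Delta_o&=-\tfrac{10}3Y^2+\tfrac{44}{15}WY-\tfrac{88}{15}W^2+\tfrac{40}3Z,\\
R_{s,\ell}^2&=\frac{\gamma\Theta_*}{2kq^2}(1+\Delta_{s,\ell}), &
\Delta_{s,\ell}&=\tfrac{176}{25}W^2-16Z\pm\frac{\frac{12}5WY-Y^2}{\gamma}.
\end{aligned}
\tag{21}
$$

By the symmetry of Sec. III B, the relative error is $O(\delta^4)$.

### E. Why does $R_o/R_s$ fall below one?

The freezeout surface runs close to the light cone. The variances of the emission radius and time, and their covariance, are each of order $(q\delta)^{-2}$. They cancel in $R_o^2$, which is the correlation identified in Refs. [4,6]. This cancellation occurs for every EOS, however. For a conformal fluid it leaves $R_o^2/R_s^2>6/5$, by Eq. (14).

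What remains in $R_o$ is the thickness of the shell, which is frozen early. The other two radii are the freezeout radius times the thermal opening angle $\sim e^{-\kappa}$. The blue-shifted temperature $Te^\kappa$ is conserved, so this angle does not depend on the EOS. A phase with fewer degrees of freedom must expand further to hold the same entropy. This enlarges $R_s$ and $R_\ell$ by $\sqrt\gamma$. In large systems, by contrast, a soft EOS prolongs the emission and raises $R_o/R_s$ [15].

For a conformal EOS the role of flow can be settled without expanding in $\delta$. Along an isotherm of Eq. (5),

$$
\frac{d\kappa}{db}=\frac{(a-b)(1-5ab)}{(1+b^2)(1+3a^2-2ab)} .
$$

The only maximum is at $ab=1/5$. There $da/db=b(1+a^2)/[a(1+b^2)]$, and

$$
\left|\frac{d^2\kappa}{db^2}\right|=\frac{5(a-b)(a^2+b^2+2/25)}{3a^2(a+b)(1+b^2)^2}.
$$

Equation (20) then gives the exact large-$k$ ratio

$$
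\frac{R_o^2}{R_s^2}=\frac65\left[1-\frac{1+a^2}{1+2a^2+25a^4}\right].
\tag{22}
$$

Here $a\ge1/\sqrt5$ grows with $\Theta_0/T_f$. The ratio *increases* with the flow, from $3/5$ to $6/5$. It exceeds one once the maximal velocity is above about $0.18$.

Equation (22) also checks the expansion. For $\gamma\equiv1$, Eq. (21) gives $\Delta_o-\Delta_s=(2/5-11/25)t^2=-t^2/25$. This agrees with the term $-1/(25a^2)$ in Eq. (22).

The same trend holds at small $\delta$ for every EOS with $\gamma(T)\ge1$. From Eq. (21),

$$
\Delta_o-\Delta_s=-\Big(\tfrac{10}3-\tfrac1\gamma\Big)Y^2+\Big(\tfrac{44}{15}-\tfrac{12}{5\gamma}\Big)WY-\tfrac{968}{75}W^2+\tfrac{88}3Z .
\tag{23}
$$

During cooling, $W$ and $Z$ decrease, $W\le t\le Y$, and $d(W^2/2-Z)=(W-Y)\,dW\ge0$. Hence $Z\le W^2/2$, and $Z\le0$ once $W\le0$. There are two cases.

- If $W\le0$, the first term of Eq. (23) is negative and no other term is positive.
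- If $W>0$, replace $Z$ by $W^2/2$. The result increases with $W/Y$, which is at most $j=\gamma^{-1/2}\le1$. It is therefore bounded by $Y^2\left(-\tfrac{10}3+\tfrac{44}{15}j+\tfrac{69}{25}j^2-\tfrac{12}5j^3\right)$. This cubic increases on $[0,1]$ and equals $-1/25$ at $j=1$.

So $\Delta_o-\Delta_s$ is negative and proportional to $q^{-2}$. At asymptotically large $k$, stronger flow raises $R_o^2/R_s^2$ toward $6/(5\gamma)$. The decrease with $q$ seen in Ref. [4] refers to moderate, fixed $k$, where $z$ itself changes with $q$.

### F. Estimates for $pp$ collisions

We take the inputs of Ref. [4]: $g_0=44/3$, $dS/d\eta=7.5\times27$, $T_f=120$ MeV and $q=1.6\ {\rm fm}^{-1}$. Then $\hat T\simeq1.03$, $\Theta_0\simeq0.65$ GeV and $\nu\simeq0.91$. The lattice value $s/T^3\approx2$ at this temperature [16] gives $\gamma\approx7$.

At $k=0.65$ GeV, Eq. (14) yields $0.41<R_o/R_s<0.66$. A conformal fluid would have $R_o/R_s>1.09$. The crossover thus gives a suppression comparable to the measured one, which reaches about $1/3$ [3,17]. At the same momentum, Eq. (15) gives $1/q<1$ fm whenever $R_o<0.58$ fm.

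Equation (21) indicates how far such leading-order numbers can be trusted. Model the crossover by $\gamma=(T_c/T)^3$ with $T_c=0.23$ GeV, so that $\delta\simeq0.35$. With $\rho=\sqrt{T_c/T_f}$,

$$
Y=\rho\delta,\qquad W=(3-2\rho)\delta,\qquad Z=(3/2-\rho^2)\delta^2 .
$$

This gives $(\Delta_o,\Delta_s)\simeq(-0.6,\,0.25)$ for $T_f=155$ MeV and $(-1.4,\,0.9)$ for $T_f=120$ MeV. At the lower temperature the truncated series is not quantitative, and Eqs. (14) and (15) are only estimates. The corrections decrease as $q^{-2}(dS/d\eta)^{-2/3}$.

## IV. SUMMARY

We have solved for the HBT source of a small ideal-fluid fireball with a general EOS and isothermal freezeout. At leading order in the initial size, and for any regular profile, the EOS only stretches the side and long directions by $\sqrt\gamma$, Eq. (11). For the Gubser profile we obtained the radii at all $k_T/\Theta_0$, Eq. (12), and bounds on $R_o/R_s$ and on the initial size, Eqs. (14) and (15). We also derived the flow and the large-$k_T$ radii through second order, Eqs. (19) and (21).

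These results replace a numerical scan over $q$ by explicit relations, and they revise the interpretation proposed in Ref. [4]. In the strong-flow regime, $R_o$ measures the initial size, while $R_o/R_s$ measures the drop of $s/T^3$ across the QCD crossover. A precise extraction from present data requires higher orders in $\delta$, viscosity and resonance decays.
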